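\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introdefinition}{Definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Tk}{\mathrm{Tk}}
\newcommand{\Tks}{\mathrm{Tks}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\slk}{\mathrm{sl}}

\begin{document}

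\title[The trunk and the Jones polynomial of long orbits]{The trunk and the Jones polynomial of the long orbits of a vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth ergodic volume-preserving vector field on~$\Sph^3$ with positive trunkenness, almost every orbit of which closes up infinitely often to the unknot and infinitely often to a knot whose trunk is at least proportional to its length. So the trunk is not an asymptotic invariant, contrary to a theorem of Dehornoy and Rechtman. We then show that the knot polynomials do provide asymptotic invariants that are not functions of helicity. For nondegenerate vector fields that satisfy suitable positivity conditions, the Alexander polynomial of a long orbit converges to a zeta function of the flow, and the coloured Jones polynomials converge to its inverse.
\end{abstract}

\maketitle

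\tableofcontents

This article is about the invariants of a vector field on~$\Sph^3$ that can be read on the knots formed by its long orbits. The question comes from ideal fluids and plasmas, where the vorticity or the magnetic field evolves by volume-preserving diffeomorphisms, so that every such invariant is a conserved quantity~\cite{AK}.

Let $X$ be a smooth vector field with flow~$\phi$, and let $p$ be a recurrent point that is not periodic. Choose a small coordinate disc through~$p$, transverse to~$X$. When $\phi^T(p)$ lies in this disc, denote by $k_X(p,T)$ the orbit arc from $p$ to~$\phi^T(p)$, closed by a straight segment in the disc. A \emph{return sequence} is a sequence of such times $T_n\to\infty$ for which $\phi^{T_n}(p)\to p$ and the curves $k_X(p,T_n)$ are embedded. The times of closest return form one.

Arnold showed that the linking number of two long orbits gives the helicity~\cite{Arnold}. The signature~\cite{GG}, the linear saddle invariants~\cite{Baader}, the finite type invariants~\cite{BM} and, for right-handed flows, the genus~\cite{DRgenus} also have asymptotic values. For ergodic vector fields all of these are functions of helicity, as is every regular integral invariant~\cite{EPT}. To escape from helicity, Dehornoy and Rechtman turned to the \emph{trunk} $\Tk(K)$ of a knot: the minimum, over all height functions, of the largest number of points of~$K$ on a level. Replacing the number of points by the unsigned flux, they defined the \emph{trunkenness} $\Tks(X,\mu)$ of a vector field preserving a measure~$\mu$. They stated that, for $\mu$ ergodic, $\frac1T\Tk(k_X(p,T))$ tends almost everywhere to~$\Tks(X,\mu)$ \cite[Theorem~2]{DR}. Our first result shows that this is not the case.

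\begin{introtheorem}\label{T:trunk}
There are a smooth volume-preserving ergodic vector field~$X$ on~$\Sph^3$ with $\Tks(X,\vol)>0$ and a constant $\kappa>0$ such that almost every point~$p$ has two return sequences $(T_n)$ and $(T'_n)$ for which
\[ k_X(p,T_n) \text{ is the trivial knot}\qquad\text{and}\qquad \Tk(k_X(p,T'_n))\ge \kappa\,T'_n. \]
The same holds if the orbits are closed by geodesic segments.
\end{introtheorem}

The gap in~\cite{DR} is that a convergence of fluxes, known for a fixed height function, is applied to height functions that vary along the sequence. The trunkenness is still an invariant of vector fields, but Theorem~\ref{T:trunk} shows that it is not the growth rate of \emph{any} knot invariant. The bridge number, the braid index, the arc index and the stick number are at least half the trunk, so their quotients by~$T$ have no limit either.

\bigskip
We therefore come back to the problem of finding knot invariants that converge to something other than helicity. We use the Alexander and Jones polynomials. Baader and March\'e expanded them at distance $T^{-2}$ from $t=1$ and found functions of helicity~\cite{BM}. We look instead at their first $O(T)$ coefficients.

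Let $X$ be non-singular and let $\mu$ be an ergodic invariant probability measure that is not carried by a periodic orbit. For $\nu$ another invariant measure, write $\Lk(\mu,\nu)$ for their average asymptotic linking number (see Section~\ref{S:Alexander}).

\begin{introdefinition}\label{D:positive}
The measure $\mu$ is \emph{positive} if $\Lk(\mu,\nu)>0$ for every invariant probability measure~$\nu$. The \emph{action} of a periodic orbit~$\gamma$ is $A(\gamma):=\Lk(\mu,\gamma)$. An \emph{orbit set} is a finite formal sum $\Theta$ of periodic orbits, possibly empty and with repetitions allowed. The action extends additively to orbit sets.
\end{introdefinition}

If $X$ is right-handed in the sense of Ghys~\cite{Ghys}, every such $\mu$ is positive. If $\mu$ is a volume and $\iota_X\mu=d\lambda$, then $\Lk(\mu,\nu)=\int\lambda(X)\,d\nu$. So an ergodic volume is positive for the Reeb field of a positive contact form, and for a non-singular eigenfield of the curl with positive eigenvalue.

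Recall that $X$ is \emph{nondegenerate} if no periodic orbit has a root of unity among the eigenvalues of its return map. In this case set $\zeta_\gamma(z):=1-z$ if $\gamma$ is a saddle with positive eigenvalues, $\zeta_\gamma(z):=1+z$ if it is a saddle with negative eigenvalues, and $\zeta_\gamma(z):=(1-z)^{-1}$ otherwise. The zeta function of $(X,\mu)$ is the formal series
\[ \zeta(s):=\prod_\gamma\zeta_\gamma\big(e^{-sA(\gamma)}\big)=\sum_\Theta z_\Theta\, e^{-sA(\Theta)}, \]
where the integers $z_\Theta$ are obtained by expanding the product.

Denote by $\Delta(K)$ the Alexander polynomial of a knot~$K$ and by $J_c(K)$ its Jones polynomial coloured by the representation of dimension $c+1$. Thus $J_1$ is the usual Jones polynomial. We divide all these polynomials by a unit $\pm t^i$ so that their lowest term is a positive constant.

\begin{introtheorem}\label{T:Alexander}
Assume that $X$ is non-singular and nondegenerate and that $\mu$ is positive. For $\mu$-almost every $p$ and every return sequence, the knots $K_n:=k_X(p,T_n)$ are fibered for $n$ large, and $\frac1{T_n}\Lk(K_n,\Theta)\to A(\Theta)$ for every orbit set~$\Theta$. If $L>0$ is not the action of an orbit set, then for $n$ large
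\[ \frac{\Delta(K_n)}{1-t}=\sum_{A(\Theta)<L}z_\Theta\,t^{\Lk(K_n,\Theta)}+(\text{terms of degree}>LT_n). \]
\end{introtheorem}

In other words, at $t=e^{-s/T_n}$ the left-hand side converges term by term to~$\zeta(s)$. For the Jones polynomial we need a stronger hypothesis.

\begin{introdefinition}\label{D:twisted}
A non-singular vector field is \emph{twisted} if it has an unknotted periodic orbit $\gamma_0$ with the following properties. The solid torus obtained by blowing up~$\gamma_0$ has an oriented identification with $\D\times\R/\Z$ in which the vertical boundary circles are meridians of~$\gamma_0$ and the flow is positively transverse to the closed discs. Moreover, for some integer $m$, following the flow for $m$ turns rotates every tangent vector of~$\D$ by a positive angle.
\end{introdefinition}

Every vector field close to a Seifert flow of positive irrational slope is twisted. Every diffeomorphism of the disc that is a rotation near the boundary is the return map of a twisted vector field, since one can add full twists to its suspension. Below, the self-linking number $\slk$ of a closed braid is its exponent sum minus its number of strands.

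\begin{introtheorem}\label{T:Jones}
Assume that $X$ is twisted and nondegenerate. There are Laurent polynomials $w_\Theta(t)$, depending only on $X$ and~$\Theta$, with the following property. Every ergodic measure $\mu$ that is not carried by a periodic orbit is positive and, for $K_n$ and $L$ as in Theorem~\ref{T:Alexander}, for every $c\ge1$ and for $n$ large,
\[ (1-t^{c+1})\,J_c(K_n)=\sum_{A(\Theta)<L}w_\Theta(t)\,t^{c\,\Lk(K_n,\Theta)}+(\text{terms of degree}>cLT_n). \]
Moreover
\[ \sum_\Theta w_\Theta(1)\,e^{-sA(\Theta)}=\frac1{\zeta(s)}, \]
and $w_\Theta(t)=\pm t^{-\slk(\Theta)}$ when $\Theta$ is a sum of distinct orbits other than~$\gamma_0$.
\end{introtheorem}

So the asymptotic Jones polynomial is the inverse of the asymptotic Alexander polynomial, which is a Melvin--Morton--Rozansky formula~\cite{BG} for vector fields. The Jones polynomial of a single long orbit also detects the linking numbers between periodic orbits (Corollary~\ref{C:linking}). The actions of periodic orbits are of course known invariants. What is new is that they are limits of knot invariants. For example, let $m(K)$ be the smallest positive exponent in $(1-t^2)J_1(K)$.

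\begin{introtheorem}\label{T:helicity}
There are two smooth ergodic volume-preserving vector fields on~$\Sph^3$ with the same helicity for which the limits $\lim_{n\to\infty}\frac1{T_n}m(k_X(p,T_n))$ exist for almost every~$p$ and every return sequence, and are two different constants.
\end{introtheorem}

The example of Theorem~\ref{T:trunk} is built on the Whitehead continuum~\cite{Whitehead}. Theorem~\ref{T:Alexander} rests on the principle that positive linking yields a fibration, used by Ghys~\cite{Ghys} and later in~\cite{DRgenus, CDHR}. Theorem~\ref{T:Jones} relies on the homological description of quantum representations~\cite{JK, Kohno, Ito}, with which Martel wrote the coloured Jones polynomials as Lefschetz numbers~\cite{Martel}. The closest results are those of Park~\cite{Park, Park2}, who expresses a two-variable series attached to certain fibered knots as a count of closed orbits of the monodromy, with weights similar to ours. We do not use them. The first gap in the Jones polynomial of a positive braid with a full twist was studied in~\cite{CK}.

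We do not obtain an asymptotic invariant for all vector fields, since positivity is essential in our proofs. Also, the example of Theorem~\ref{T:trunk} has zeros, and we do not know whether the trunk converges for non-singular ergodic vector fields.

Section~\ref{S:trunk} contains the proof of Theorem~\ref{T:trunk} and is independent of the rest. We prove Theorem~\ref{T:Alexander} in Section~\ref{S:Alexander}. Section~\ref{S:braids} collects what we need about braids, and Theorems~\ref{T:Jones} and~\ref{T:helicity} are proved in Sections~\ref{S:Jones} and~\ref{S:helicity}.


\section{Trunk of long orbits}\label{S:trunk}

The \emph{wrapping number} of a knot in a solid torus is its minimal number of intersection points with a meridian disc. It is multiplicative for nested solid tori~\cite{Schubert}, and it equals~$2$ for $2$-cables and for Whitehead doubles. The following standard lemma implies that, in a knotted solid torus, the wrapping number is a lower bound for the trunk.

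\begin{lemma}\label{L:level}
Let $V$ be a knotted solid torus, $Z$ a compact subset of its interior and $h$ a height function. There are a level $S$ of~$h$ and a meridian disc $E$ of~$V$ such that $E\cap Z\subset S$.
\end{lemma}

\begin{proof}
Move $\partial V$ slightly so that $h$ restricts to a Morse function on it. As $\partial V$ is a torus, some regular level $S$ contains an essential curve of~$\partial V$. An innermost one bounds a disc in~$S$ whose interior meets $\partial V$ in inessential circles only. Remove these circles by surgeries near~$\partial V$. We get a compressing disc for~$\partial V$, and it lies in~$V$ because $V$ is knotted.
\end{proof}

The idea of the construction is to let the flow run in both directions along a sequence of iterated doubles. An orbit that goes once around one of these knots has a large trunk, while an orbit that goes forth and back bounds a disc.

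\subsection*{The knots}
Write $\Sph^3=\R^3\cup\{\infty\}$. Let $B_j$ be the closed ball of radius $j+1$, and $C_j$ the closed shell between $B_{j-1}$ and~$B_j$. We view the complement of $B_0$ as a cylinder $\Sph^2\times(1,\infty)$. An object is \emph{periodic} if, outside a compact set, it is invariant under the radial translation of length~$3$.

We define arcs $\alpha_j\subset B_j$ with endpoints $a_j,b_j\in\partial B_j$. Let $N_j$ be the knot obtained by closing $\alpha_j$ with an unknotted arc in~$C_{j+1}$. Start with an arc $\alpha_0$ such that $N_0$ is a trefoil. Given $\alpha_{j-1}$, take two parallel copies of it, with endpoints $a',b'$ and $a'',b''$, and connect them near the closing arc in~$C_j$ as follows:
\begin{itemize}
\item if $3$ divides $j$, by two arcs $b'a''$ and $b''a'$ that cross once;
\item otherwise, by two arcs $b'b''$ and $a''a'$ that form a clasp.
\end{itemize}
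We call $C_j$ a \emph{cabling} shell in the first case and a \emph{clasping} shell in the second. Push the middle of the second connecting arc out of $B_j$ and delete the outer part. What remains is~$\alpha_j$, where $a_j$ is the endpoint next to~$a'$. The knot $N_j$ is a $2$-cable or a Whitehead double of~$N_{j-1}$. Hence it has wrapping number $2^j$ in a knotted solid torus, and $\Tk(N_j)\ge2^j$.

In every shell, merge $a'$ and $a''$ into $a_{j-1}$, and $b'$ and $b''$ into~$b_{j-1}$. The arc $\alpha_0$ and the connecting arcs then form a train track in~$\R^3$, which we take periodic. Each shell contains two switches and three branches. In a clasping shell, the branch $b'b''$ is an unknotted loop~$\ell_j$ that bounds a disc in~$C_j$.

\subsection*{The vector field}
Let $f$ be a smooth function on $\R$ that is positive on $(0,1)$, zero elsewhere, symmetric about~$1/2$ and of integral~$1$. On the rectangle $R=[-1,2]\times[-3,3]$ set
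\[ u=\int_0^xf,\qquad v=\int_0^{|y|-1}f,\qquad \sigma=du\wedge dv. \]
The form $\sigma$ is invariant under the reflection $\iota(x,y)=(x,-y)$. It is non-zero exactly on two open squares, which it orients in opposite ways, and $(u,v)$ are coordinates on each of them.

Thicken each branch of the track to $R\times[0,1]$, endowed with the pull-back of~$\sigma$. For a switch, use the form $du\wedge dv$ on $R\times[0,1]$, where in the definition of $u$ the function $f$ is replaced by a smooth family $f_z$ of symmetric functions of integral~$1$. We ask that $f_z=f$ near $z=0$, that $f_z(x)=\frac32(f(3x)+f(3x-2))$ near $z=1$, and that $f_z(x)$ be positive on $(0,1)\times[0,1]$ minus a closed convex notch, and zero elsewhere.

At $z=1$ each square has been split into a left and a right rectangle. Identify a neighbourhood of the two left rectangles with~$R$, by an orientation-preserving diffeomorphism that commutes with~$\iota$, is affine on both rectangles and \emph{exchanges their horizontal and vertical directions}. It carries the form to~$\sigma/2$. Do the same on the right. Now glue the branches to the switches using these identifications, composed with $\iota$ where the orientation requires it. Multiply the form by $2^{1-j}$ on the switches of~$C_j$ and by $2^{-j}$ on its branches.

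We obtain a smooth closed $2$-form $\omega$ on~$\R^3$. The set $U=\{\omega\ne0\}$ is the interior of a periodic submanifold with corners. We spread it over the whole sphere, by a flattening argument in the spirit of~\cite{KatokB}.

\begin{lemma}\label{L:inflate}
There are an open set $\Omega\subset\R^3$ of full measure and a diffeomorphism $\Psi:\Omega\to U$ whose restriction to every compact set extends to an orientation-preserving diffeomorphism of~$\Sph^3$. The functions $f$ and $f_z$ can be chosen so that $\Psi^*\omega$, extended by zero, is smooth on~$\Sph^3$.
\end{lemma}

\begin{proof}
Let $W\subset U$ be a closed periodic submanifold with smooth boundary such that $U\setminus W$ is an open collar of~$\partial W$. Let $\Omega$ be the complement of the cut locus of~$W$, for a metric that is cylindrical at infinity. Then $\Omega$ is open, periodic and of full measure, and $\Omega\setminus W$ is also an open collar of~$\partial W$. Let $\Psi$ be a periodic diffeomorphism that is the identity near $W$ and matches the fibres of the two collars. The extension property follows by shrinking the collars.

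The set $U$, and hence $\Psi$, does not depend on $f$ and $f_z$ once the notch is fixed. We can take these functions so flat along the boundary of their supports that every derivative of $\Psi^*\omega$ tends to zero along~$\partial\Omega$. By periodicity this is a condition on a compact region only. Then all the derivatives of $\Psi^*\omega$ are $O(2^{-j})$ on $C_j$ in cylindrical coordinates. Passing to a chart at~$\infty$ only costs powers of~$j$, so the form is smooth there too.
\end{proof}

Define $X$ by $\iota_X\vol=\Psi^*\omega$. It is smooth and preserves the volume. We use $\Psi$ to view its orbits in~$U$, which does not change any knot type.

Let $\Sigma$ be the union of the two squares in a cross-section of~$\alpha_0$. Up to a null set, $U\cap B_j$ is the union of two \emph{tubes} $E_j^+$ and~$E_j^-$. Each of them is the product of an open square by an interval, and is filled by orbit arcs with both ends on~$\partial B_j$. The two tubes sit side by side in a cylinder around~$\alpha_j$, and the flow goes from $a_j$ to $b_j$ in~$E^+_j$ and backwards in~$E^-_j$. All this follows by induction: the switches of $C_j$ cut each tube $E^\pm_{j-1}$ lengthwise into two halves, and the halves are joined in the same way as the two copies of~$\alpha_{j-1}$. In a cabling shell, each new tube consists of the two halves of one old tube. In a clasping shell, each new tube consists of a half of $E_{j-1}^+$ followed by a half of~$E_{j-1}^-$.

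Each tube $E_j^\pm$ meets $\Sigma$ in $2^j$ rectangles, called the \emph{floors} of level~$j$. The directions of the cuts alternate, so the sides of these floors are comparable to $2^{-j/2}$ in the coordinates $(u,v)$. The flow identifies the floors of a tube by affine area-preserving maps.

\begin{lemma}
The vector field $X$ is ergodic.
\end{lemma}

\begin{proof}
Almost every orbit meets~$\Sigma$. An invariant set has the same density $d_j^\pm$ in all the floors of~$E_j^\pm$. If $C_{j+1}$ is a clasping shell, then $d_j^+=\frac12(d_{j+1}^++d_{j+1}^-)=d_j^-$. So for infinitely many $j$ the set has the same density in all the floors of level~$j$. As the floors shrink to points, it is null or has full measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:trunk}]
We consider two kinds of events for a point $p\in\Sigma$. Call an orbit arc in a tube \emph{central} if it lies over the concentric square of half the side.

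\smallskip
\emph{Knotted returns.} Let $j\equiv2\pmod3$. An orbit arc of $E^\pm_{j+1}$ crosses $B_j$ twice, through the same tube. Assume that $p$ lies on the first crossing and that the arc is central. This has probability~$1/8$. During the second crossing the orbit comes back to the floor of level $j$ that contains~$p$. Close it inside this floor. The resulting knot runs once along $\alpha_j$ and once along a strand of the cabling shell, so it is isotopic to~$N_j$ and its trunk is at least~$2^j$. The orbit arc makes $2^j$ returns to~$\Sigma$, so by the ergodic theorem its duration is asymptotic to a constant times~$2^j$.

\smallskip
\emph{Trivial returns.} Let $j\equiv0\pmod3$. An orbit arc of $E^\pm_{j+2}$ crosses $B_j$ four times, through $E_j^+,E_j^-,E_j^+,E_j^-$. Assume that $p$ lies on the first crossing and that the arc is central. This has probability~$1/16$. Close the orbit when it comes back, during the third crossing, to the floor of level~$j$ that contains~$p$. The resulting knot follows successively $E_j^+$, the loop $\ell_{j+1}$, the tube $E_j^-$, the branch from $a_j$ to~$b_{j+1}$, the loop $\ell_{j+2}$, and the same branch backwards. So it is obtained from the two loops by a band sum, along a band that follows $\alpha_j$ and this branch. The loop $\ell_{j+2}$ bounds a disc in~$C_{j+2}$, while the band and $\ell_{j+1}$ lie in~$B_{j+1}$. Hence the knot is isotopic to~$\ell_{j+1}$, which is trivial.

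\smallskip
In both cases the set of points for which the event occurs for infinitely many $j$ has positive measure. It is invariant, since two points of an orbit lie on the same crossing of $B_j$ for $j$ large. By ergodicity it has full measure. Centrality keeps the closing segment at distance at least a constant times $2^{-j/2}$ from the boundary of the floor. A smooth change of coordinates or of metric moves the segment by~$O(2^{-j})$, so it does not change the knot for $j$ large. For the same reason the conclusions hold at every point of the orbit of~$p$.

\smallskip
\emph{Trunkenness.} Fix a smooth function $\chi:(0,1)^2\to[0,1]$ with compact support and integral~$1/2$, and view it as a first integral on~$E_j^+$, for $j\equiv2\pmod3$. Close up all the lines of $\chi\omega$ through a product tube in $U\cap C_{j+1}$ that follows the branch $b'a''$, using translates of the same tube for all~$j$. We get a divergence-free vector field $X_j$ with flux $2^{-j-1}$, all of whose lines have wrapping number $2^j$ in one knotted solid torus. It equals $\chi X$ on~$E^+_j$, and elsewhere it tends uniformly to zero as $j\to\infty$.

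Let $h$ be a height function. By Lemma~\ref{L:level}, the unsigned flux of $X_j$ through some level of~$h$ is at least $2^j\cdot2^{-j-1}=1/2$. The levels of $h$ have bounded area, so the unsigned flux of $X$ through this level is at least $1/2-o(1)$. Therefore $\Tks(X,\vol)\ge1/2$.
\end{proof}


\section{Alexander polynomial of long orbits}\label{S:Alexander}

From now on $X$ is non-singular and $\mu$ is ergodic and not carried by a periodic orbit. We fix a recurrent point $p$ whose orbit equidistributes to~$\mu$, and a return sequence~$(T_n)$. The letter $C$ denotes constants that do not depend on~$n$.

On $\Sph^3\subset\R^4$, the linking number of two curves is the double integral of the Gauss kernel $G=\varkappa(x,y)\det(x,\dot x,y,\dot y)$, where $\varkappa$ is smooth off the diagonal and $|\varkappa(x,y)|\le C|x-y|^{-3}$, see~\cite{DG}. Take $\dot x=X(x)$ and $\dot y=X(y)$, and set
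\[ g(y):=\int G\,d\mu(x),\qquad \Lk(\mu,\nu):=\int g\,d\nu. \]
In particular $A(\gamma)$ is the integral of $g$ over one period of~$\gamma$. We will see that $g$ is well defined and continuous. The number $\Lk(\mu,\nu)$ is the average asymptotic linking number of the orbits~\cite{Arnold, CI}, so it is invariant under orientation-preserving diffeomorphisms.

Consider a flow box around $p$ with coordinates $(u,z)\in\R^2\times\R$, in which $p=0$, $X=\partial_z$ and the transverse disc is $\{z=0\}$. After shrinking the box and applying a diffeomorphism of~$\Sph^3$, we may assume that it is parametrized by $(1,u,z)/|(1,u,z)|$. In the box, $|G|$ is then at most a constant times the absolute value of the Euclidean Gauss kernel.

Write $\phi^{T_n}(p)=(u_n,0)$. Let $\chi_n(u)\in[0,1]$ be a smooth function equal to $1$ on the segment $[0,u_n]$, with support so close to the segment that it contains no other point of the orbit arc and shrinks to~$0$. Fix a bump function $\psi(z)\ge0$ of integral~$1$, supported in the lower half of the box, and set
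\[ X_n:=X-\chi_n(u)\psi(z)\,u_n. \]
Then $X_n\to X$ uniformly, and the $X_n$-orbit of $p$ is periodic with period~$T_n$. It is isotopic to $k_X(p,T_n)$ through the vertical rectangle over $[0,u_n]$, and we take it as our model for~$K_n$. The derivatives of $X_n$ need not be bounded, and the next lemma makes up for this.

\begin{lemma}\label{L:passage}
There is $\tau>0$ such that $\int_\delta\int_{\delta'}|G|\le C$ whenever $\delta'$ is an arc of~$K_n$ and $\delta$ is an arc of another orbit of~$X_n$, both of duration at most~$\tau$. Moreover, for every point $y$ and every orbit arc of~$X$ of duration at most~$\tau$, the integral of $|G|$ along this arc, with $\dot y=X(y)$, is at most~$C$.
\end{lemma}

\begin{proof}
We start with the second statement. Parametrize the arc by $x(r)$, so that $x(0)$ is its closest point to~$y$, at distance~$\rho$. Then $|x(r)-y|$ is comparable to $\rho+|r|$, and
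\[ \det(x,X(x),y,X(y))=\det\big(x,\,X(x),\,y-x+rX(x),\,X(y)-X(x)\big) \]
is $O((\rho+r^2)(\rho+|r|))$. So $|G|\le C(\rho+r^2)/(\rho+|r|)^2$, whose integral is bounded.

For $\tau$ small, this proves the first statement unless both arcs lie in the box. In this case rotate the coordinates so that $u_n$ lies on the first axis. The two arcs are graphs $z\mapsto(\xi(z),\eta,z)$ and $z'\mapsto(\xi_0(z'),\eta_0,z')$, where $\eta$ and $\eta_0$ are constants. The function $\xi_0$ is bounded in the $C^2$-norm. The function $e:=\xi-\xi_0$ is monotone: its derivative is $\mp\chi_n\psi|u_n|$ if $\delta'$ lies on a vertical strand, and $\pm(1-\chi_n)\psi|u_n|$ if $\delta'$ lies on the closing strand. With $d:=|\eta-\eta_0|$ we have
\[ |G|\le C\,\frac{d\,(|e'(z)|+|z-z'|)}{(d^2+e(z)^2+(z-z')^2)^{3/2}}. \]
The integral in $z'$ is at most $Cd|e'|/(d^2+e^2)+C$. Since $e$ is monotone, the integral of this in $z$ is bounded.
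\end{proof}

Integrating $G$ along $K_n$ gives a closed $1$-form $\omega_n$ on $\Sph^3\setminus K_n$, whose periods are the linking numbers with~$K_n$.

\begin{proposition}\label{P:linking}
The function $g$ is continuous. As $n\to\infty$, the difference $\frac1{T_n}\int_\delta\omega_n-\int_\delta g$ tends to zero, uniformly over the orbit arcs $\delta$ of $X_n$ that have duration at most $\tau$ and are disjoint from~$K_n$.
\end{proposition}

\begin{proof}
Orbit arcs are $\mu$-null. By compactness, the supremum $\theta(\epsilon)$ of the measures of the closed $\epsilon$-neighbourhoods of orbit arcs of duration $3\tau$ tends to zero with~$\epsilon$. Let $G^\epsilon$ be $G$ multiplied by a cut-off function that vanishes near the diagonal and equals $1$ for $|x-y|\ge\epsilon$. It defines a continuous function~$g^\epsilon$. Averaging over a time~$\tau$ and using the invariance of~$\mu$, the second part of Lemma~\ref{L:passage} gives $|g-g^\epsilon|\le C\theta(C\epsilon)$. So $g$ is continuous.

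The normalized time measure on $K_n$ converges to~$\mu$, so the statement holds for $G^\epsilon$ and~$g^\epsilon$. To bound the remainder, cut $K_n$ into arcs of duration between $\tau/2$ and~$\tau$. Those that come within $\epsilon$ of~$\delta$ lie, for $n$ large, in the $C\epsilon$-neighbourhood of an orbit arc of $X$ of duration~$3\tau$. By equidistribution there are at most $CT_n(\theta(2C\epsilon)+o(1))$ of them, uniformly in~$\delta$. By Lemma~\ref{L:passage} each contributes at most $C$ to the integral of $|G-G^\epsilon|$. We conclude by letting $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{L:short}
Fix a bound on the period. For $n$ large, $X$ and $X_n$ have the same closed orbits below this bound, and they coincide near these orbits.
\end{lemma}

\begin{proof}
Otherwise, closed orbits of bounded period would meet the support of $X_n-X$ for infinitely many~$n$. They would accumulate on a closed orbit of $X$ that meets the orbit of~$p$. But $p$ is not periodic.
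\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Alexander}]
Proposition~\ref{P:linking} and Lemma~\ref{L:short} give $\frac1{T_n}\Lk(K_n,\gamma)\to A(\gamma)$ for every periodic orbit~$\gamma$. Since $g$ has positive integral for all invariant measures, there are $\lambda>0$ and $r_0$ such that its mean on every orbit arc of $X$ of duration $r_0$ is at least~$2\lambda$. So $A(\gamma)$ is at least $2\lambda$ times the period of~$\gamma$. By nondegeneracy, only finitely many orbit sets have action below a given bound. By Proposition~\ref{P:linking}, for $n$ large we have
\begin{equation}\label{E:positive}
\int_\delta\omega_n\ge\lambda T_nr_0
\end{equation}
for every orbit arc $\delta$ of $X_n$ of duration $r_0$ in $\Sph^3\setminus K_n$. Fix such an~$n$.

Let $M_n$ be the compact manifold obtained by blowing up~$K_n$. The vector field $X_n$ extends to it and is tangent to the boundary. Let $\omega'$ be a smooth closed form on $M_n$ cohomologous to~$\omega_n$. On a geodesic normal to~$K_n$, at distance~$\rho$, we have $|G|\le C_nr^2/(\rho+|r|)^3$, so $\omega_n$ is $O(|\log\rho|)$ along this geodesic, which is integrable. Hence $\omega_n-\omega'$ is the differential of a bounded function. By~\eqref{E:positive}, the integral of $\omega'$ on an orbit arc of duration $r$ is at least $\lambda T_nr-C_n$. By continuity this also holds on~$\partial M_n$.

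The average of $\omega'$ along the flow over a long time is therefore a closed form that is positive on~$X_n$. As in~\cite{Fried}, it defines a fibration $M_n\to\R/\Z$ whose fibres are transverse to the flow. So $K_n$ is fibered, and the return map $F$ to a fibre is its monodromy. Since $\Delta(K_n)=\det(1-tF_*)$ on the first homology of the fibre, the Lefschetz numbers $\mathcal L(F^m)$ satisfy the classical identity~\cite{Milnor}
\[ \frac{\Delta(K_n)}{1-t}=\exp\sum_{m\ge1}\mathcal L(F^m)\frac{t^m}m. \]
A fixed point of $F^m$ with $m\le LT_n$ lies on a closed orbit of period at most~$L/\lambda$. For $n$ large this orbit is not in~$\partial M_n$, where periods are at least~$T_n$. By Lemma~\ref{L:short} it is a multiple of a periodic orbit $\gamma$ of~$X$. Finally $\zeta_\gamma(z)=\exp\sum_r\ind(\gamma^r)z^r/r$, where $\ind$ is the fixed point index of the return map. So, up to degree~$LT_n$, the right-hand side is the product of the $\zeta_\gamma(t^{\Lk(K_n,\gamma)})$ over the orbits of period at most~$L/\lambda$. Expanding this product gives the formula.
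\end{proof}


\section{Jones polynomial of braids}\label{S:braids}

Let $M$ be the generic Verma module of $U_q(\mathfrak{sl}_2)$, with basis $v_0,v_1,\dots$ The generators of the braid group on $N$ strands act on $M^{\otimes N}$ by the $R$-matrix~\cite{JK}
\begin{equation}\label{E:R}
v_i\otimes v_j\ \mapsto\ x^{\frac{i+j}2}\sum_{r=0}^i q^{(i-r)(j+r)+\frac{r(r-1)}4}\begin{bmatrix}j+r\\ r\end{bmatrix}\prod_{l=j}^{j+r-1}\frac{1-xq^l}{(xq^l)^{1/2}}\ v_{j+r}\otimes v_{i-r},
\end{equation}
where the bracket is the symmetric quantum binomial in~$q^{1/2}$. They preserve the span $M_k$ of the tensors whose indices sum to~$k$. For a braid $\beta$ we set
\[ \Lambda_k(x,q):=\tr(\beta|M_k)-\tr(\beta|M_{k-1}). \]
This is the trace of $\beta$ on the highest weight vectors in~$M_k$. We denote by $B(x)$ the reduced Burau matrix of~$\beta$. The next lemma is essentially in~\cite{Ito, Martel}.

\begin{lemma}\label{L:traces}
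Assume that the closure of $\beta$ is a knot~$K$. Up to a power of~$t$,
\begin{equation}\label{E:Jones}
(1-t^{c+1})J_c(K)=\sum_{0\le k\le cN/2}(t^k-t^{cN+1-k})\,\Lambda_k(t^c,t^{-1}).
\end{equation}
Moreover $\sum_k\Lambda_k(x,1)y^k=\det(1-yB(x))^{-1}$.
\end{lemma}

\begin{proof}
Set $x=t^c$ and $q=t^{-1}$. The span $V_c$ of $v_0,\dots,v_c$ is then the irreducible module of dimension $c+1$. The factor $l=c$ in~\eqref{E:R} vanishes, so a strand that carries an index at most $c$ keeps such an index along the whole braid. Since $\beta$ permutes the strands cyclically, a basis tensor that contributes to the trace has either all its indices at most~$c$, or none of them. The second case is impossible for $k<(c+1)N$. So for $k\le cN/2$ the number $\Lambda_k(t^c,t^{-1})$ is the trace of $\beta$ on the multiplicity space $W_k$ in
\[ V_c^{\otimes N}=\bigoplus_k W_k\otimes V_{cN-2k}. \]
Up to a power of~$t$, the polynomial $J_c(K)$ is the quantum trace of $\beta$ on $V_c^{\otimes N}$ divided by the quantum dimension of~$V_c$. The quantum dimension of $V_{cN-2k}$ is $t^{-cN/2}(t^k-t^{cN+1-k})/(1-t)$, and \eqref{E:Jones} follows.

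For $q=1$, identify $v_i$ with the divided power $Y^i/i!$ of a variable~$Y$. Then \eqref{E:R} is a linear substitution, and $M_k$ is the $k$-th symmetric power of the unreduced Burau representation~$M_1$. This gives the second formula.
\end{proof}

For a long orbit the sum~\eqref{E:Jones} has many terms. The next two lemmas show that only a bounded number of them matter.

\begin{lemma}\label{L:degree}
Assume that $N\ge2$ and that $\beta^m$ is the product of the full twist and of a positive braid. Then $\Lambda_k(t^c,t^{-1})$ for $k\le cN/2$, and $\Lambda_k(t,1)$ for all~$k$, have no term of degree less than $kN/(2m)$.
\end{lemma}

\begin{proof}
On $V_1\otimes V_1$ the non-zero entries of~\eqref{E:R} are $1$, $t^{1/2}$ and $1-t$. So the eigenvalues of a positive braid on $V_1^{\otimes N}$ have non-negative $t$-adic valuation. The same holds on $V_c^{\otimes N}\subset V_1^{\otimes cN}$, since the $c$-cable of a positive braid is positive. The full twist acts on $W_k$ by the scalar $t^{k(cN+1-k)}$. Hence the eigenvalues of $\beta$ on $W_k$ have valuation at least $k(cN+1-k)/m\ge kN/(2m)$. For $c=k=1$ these are the eigenvalues of~$B(t)$, and $\Lambda_k(t,1)$ is a sum of products of $k$ of them.
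\end{proof}

\begin{lemma}\label{L:braid}
Let $(F_s)_{s\in[0,1]}$ be an isotopy of~$\D$, starting at the identity, that rotates every tangent vector by a positive angle. Let $P$ be a finite subset of~$\D$. Then, for a generic horizontal projection, the path $F_s(P)$ is homotopic with fixed ends to a path of planar configurations all of whose crossings are positive.
\end{lemma}

\begin{proof}
We adapt Smale's argument~\cite{Smale}. Let $\theta>0$ be the angle by which the isotopy rotates the vector $DF_1^{-1}(\partial_y)$. Extend $\theta$ to a positive smooth function on the plane, equal to a constant $\theta_\infty$ outside a large disc. Let $\xi_s$ be the unit vector field with argument $\pi/2-s\theta$. By the Poincar\'e--Bendixson theorem, all its trajectories leave the large disc in both directions. So there is a diffeomorphism $H_s$ of the plane that sends $\xi_s$ to~$\partial_y$ and equals the rotation of angle $s\theta_\infty$ far upstream. It depends smoothly on~$s$, and $H_0$ is the identity.

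Let $h_s$ be the first coordinate of~$H_s$, and let $\xi_s^\perp$ be $\xi_s$ turned clockwise by a right angle. Differentiating $dh_s(\xi_s)=0$ with respect to $s$ gives
\[ d(\partial_sh_s)(\xi_s)=-\theta\,dh_s(\xi_s^\perp)<0. \]
So whenever two points of $H_s(P)$ have the same abscissa, the upper one moves to the left of the lower one. All the crossings of $H_s(P)$ are thus positive.

On $\D$ the map $H_1\circ F_1^{-1}$ has the form $(x,y)\mapsto(x'(x),y'(x,y))$ with $\partial_xx'>0$ and $\partial_yy'>0$. The linear isotopy from this map to the inclusion creates no crossing. By concatenation we get a path of embeddings of $\D$ from the inclusion to~$F_1$. Along this path, as along~$(F_s)$, the preimage of $\partial_y$ at the centre turns by~$-\theta(0)$. The space of orientation-preserving embeddings of $\D$ in the plane retracts onto the rotations, so the two paths are homotopic.
\end{proof}

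We now relate $\Lambda_k$ to periodic points. Consider an isotopy of~$\D$ from the identity to a diffeomorphism~$F$, and an $F$-invariant set $P$ of $N$ interior points, which traces a braid~$\beta$. Let $\mathcal C_k$ be the space of $k$-point subsets of $\D\setminus P$. Let $\overline{\mathcal C}_k$ be its closure in the Axelrod--Singer compactification~\cite{Sinha}, where points that collide with each other or with~$P$ keep track of their relative positions. It is a compact semialgebraic set with the homotopy type of~$\mathcal C_k$, and $F$ acts continuously on it.

Following a fixed point of $F$ in $\overline{\mathcal C}_k$ along the isotopy gives a closed, possibly degenerate, braid with $k$ strands. Let $a$ be the total winding number of its strands around those of~$\beta$, and $b$ the total number of half-turns of its strands around each other. These integers are locally constant, so they split the fixed point set into compact pieces $\mathrm{Fix}_{a,b}$.

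\begin{proposition}\label{P:Lefschetz}
We have $\Lambda_k(x,q)=(-1)^k\sum_{a,b}\ind(\mathrm{Fix}_{a,b})\,x^a(-q)^b$.
\end{proposition}

\begin{proof}
Consider the local system over $\Q(x,q)$ on $\mathcal C_k$ in which a turn around a point of $P$ counts for $x$ and an exchange of two points counts for~$-q$. Its homology is concentrated in degree~$k$, where it is Lawrence's representation, and this representation is isomorphic to the space of highest weight vectors in~$M_k$; see~\cite{Kohno} and \cite[Section~2]{Ito}. The statement is the Lefschetz formula for $F$ on~$\overline{\mathcal C}_k$ with these coefficients. The signs of the exponents can be checked on the positive half-turn of two points, for which both sides give $\Lambda_1=-x$ and $\Lambda_2=x^2q$.
\end{proof}


\section{Jones polynomial of long orbits}\label{S:Jones}

\begin{proof}[Proof of Theorem~\ref{T:Jones}]
Let $X$ be twisted. By iteration there is $\rho>0$ such that an orbit arc of the blown-up flow that makes $r$ turns rotates all tangent vectors by at least $\rho r-C$. In particular the boundary of $\D$ turns positively, so the linking number of a closed braid with $\gamma_0$ is its number of strands.

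\smallskip
\emph{Positivity of $\mu$.} Choose $m_0$ so that $m_0$ turns rotate all vectors by more than~$2\pi$. Compose this isotopy with a full negative rotation and apply Lemma~\ref{L:braid} to two points. A pair of points with only positive crossings winds by more than~$-\pi$. So during $m_0$ turns of the flow any two points of $\D$ wind around each other by more than~$\pi$. Summing over pairs of strands, two orbit arcs that make $N$ and $N'$ turns have, once closed, a linking number at least $NN'/(2m_0)-C(N+N')$. The return time to $\D$ is bounded, so $\Lk(\mu,\nu)>0$ if $\nu$ gives no mass to~$\gamma_0$. Also $\Lk(\mu,\gamma_0)$ is the mean number of turns per unit of time, which is positive. So $\mu$ is positive and Theorem~\ref{T:Alexander} applies.

\smallskip
\emph{Large values of $k$.} For $n$ large, the vector field $X_n$ of Section~\ref{S:Alexander} equals $X$ near~$\gamma_0$ and is transverse to the discs. Let $F_n$ be its return map. The knot $K_n$ is the closure of a braid $\beta_n$ with $N_n=\Lk(K_n,\gamma_0)$ strands, and $N_n/T_n\to A(\gamma_0)>0$.

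In the flow box, the linearized flow of $X_n$ preserves the direction of~$u_n$, so it rotates vectors by less than~$\pi$. Hence one passage through the box rotates the tangent vectors of the discs by a bounded angle. Fix~$m$. As $p$ is not periodic, for $n$ large an orbit arc of $X_n$ that makes $m$ turns meets the support of $X_n-X$ during at most one passage. So it rotates all vectors by at least $\rho m-C$, where $C$ depends neither on $n$ nor on~$m$. Choose $m$ so that this exceeds~$2\pi$. By Lemma~\ref{L:braid}, the braid $\beta_n^m$ is the product of the full twist and of a positive braid. By Lemma~\ref{L:degree} there is $k_0$, independent of~$n$, such that the terms with $k>k_0$ in~\eqref{E:Jones} only contribute in degrees larger than~$cLT_n$.

The same lemma shows that $\sum_k\Lambda_k(t,1)$ is a power series with constant term~$1$, in which the terms with $k>k_0$ only contribute in degrees larger than~$LT_n$. By Burau's formula, $\det(1-B(t))$ equals $\Delta(K_n)(1-t^{N_n})/(1-t)$ up to a unit. So Lemma~\ref{L:traces} gives
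\begin{equation}\label{E:Burau}
\frac{1-t}{\Delta(K_n)}=\sum_{k\ge0}(1-t^{N_n})\,\Lambda_k(t,1).
\end{equation}

\smallskip
\emph{Bounded values of $k$.} Fix $k$, take $n$ so large that $N_n>k$, and apply Proposition~\ref{P:Lefschetz} to $F_n$ and $P=K_n\cap\D$. A fixed point in $\overline{\mathcal C}_k$ lies over an invariant collection of $k$ points of~$\D$, counted with multiplicity. None of them is in~$P$, which is a single cycle of length~$N_n$. So this collection projects in $\Sph^3$ to an orbit set $\Theta$ of~$X_n$ with bounded total period, the points of $\partial\D$ giving multiples of~$\gamma_0$. We have $a=\Lk(K_n,\Theta)$.

By Lemma~\ref{L:short}, $\Theta$ is one of finitely many orbit sets of~$X$, and $X_n=X$ near it. So the fixed points over~$\Theta$ form an isolated set. This set, the function $b$ on it and the indices of the level sets of~$b$ depend only on~$X$. Therefore, for $n$ large,
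\begin{equation}\label{E:local}
\Lambda_k(x,q)=\sum_\Theta x^{\Lk(K_n,\Theta)}\,\lambda_{k,\Theta}(q),
\end{equation}
where the Laurent polynomials $\lambda_{k,\Theta}$ depend only on~$X$. For a given $\Theta$ they vanish for all but finitely many~$k$, since the time needed for one turn is bounded below.

\smallskip
\emph{Conclusion.} Set
\[ w_\Theta(t):=\sum_k\big(t^k\lambda_{k,\Theta}(t^{-1})-t^{1-k}\lambda_{k,\Theta-\gamma_0}(t^{-1})\big), \]
where the second term is omitted if $\Theta$ does not contain~$\gamma_0$. Increase $k_0$ so that $\lambda_{k,\Theta}=0$ whenever $k>k_0$ and $A(\Theta)<L$. Substitute~\eqref{E:local} in the terms $k\le k_0$ of~\eqref{E:Jones}, and recall that $N_n=\Lk(K_n,\gamma_0)$. Only finitely many orbit sets occur, and each of them contributes in degrees $cA(\Theta)T_n+o(T_n)$. The empty set contributes~$1$, which fixes the normalization. This proves the formula for~$J_c(K_n)$.

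The same substitution in~\eqref{E:Burau} shows that the coefficients of $(1-t)/\Delta(K_n)$ up to degree $LT_n$ add up to $\sum_{A(\Theta)<L}w_\Theta(1)$. By Theorem~\ref{T:Alexander}, for $n$ large they also add up to the sum of the coefficients of $1/\zeta$ with exponent less than~$L$. Since $L$ is arbitrary, $\sum_\Theta w_\Theta(1)e^{-sA(\Theta)}=1/\zeta(s)$.

Finally let $\Theta$ be a sum of distinct orbits other than~$\gamma_0$. It is a closed braid, say with $k$ strands and exponent sum~$b$. There is a single fixed point over~$\Theta$. It lies in $\mathcal C_k$ and is nondegenerate. So $\lambda_{k,\Theta}=\pm q^b$ and $w_\Theta=\pm t^{k-b}$.
\end{proof}


\section{Independence of helicity}\label{S:helicity}

Let $X_{\alpha,\beta}$ generate the Seifert flow $(z_1,z_2)\mapsto(e^{2i\pi\alpha r}z_1,e^{2i\pi\beta r}z_2)$, with $\alpha,\beta>0$ and $\alpha/\beta$ irrational. For the Haar measure its helicity is~$\alpha\beta$, and its two periodic orbits have actions $\alpha$ and~$\beta$. The return map to a disc bounded by $\{z_2=0\}$ is a rotation by the positive angle $2\pi\alpha/\beta$, so $X_{\alpha,\beta}$ is twisted. This orbit is nondegenerate and persists under perturbation. Hence every vector field $C^\infty$-close to $X_{\alpha,\beta}$ is twisted too.

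\begin{example}
The long orbits of $X_{\alpha,\beta}$ give torus knots of type $(i,j)$, with $i\sim\alpha T$ and $j\sim\beta T$. For these knots the classical formulas read
\[ \frac{\Delta}{1-t}=\frac{1-t^{ij}}{(1-t^i)(1-t^j)},\qquad (1-t^2)J_1=1-t^{i+1}-t^{j+1}+t^{i+j}. \]
They agree with Theorems~\ref{T:Alexander} and~\ref{T:Jones}, where $1/\zeta(s)=(1-e^{-s\alpha})(1-e^{-s\beta})$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{T:helicity}]
By a theorem of Katok~\cite{Katok}, the contact form whose Reeb field is $X_{\alpha,\beta}$ has arbitrarily $C^\infty$-small perturbations whose Reeb flow is ergodic and has exactly two periodic orbits. Such a flow is nondegenerate~\cite{CHHL}. It is twisted, and its actions and its helicity for the normalized volume are close to $\alpha$, $\beta$ and~$\alpha\beta$. In particular the two actions are distinct. The first non-constant term of $1/\zeta$ is then given by the orbit of smaller action, and by Theorem~\ref{T:Jones} the quotient $m(K_n)/T_n$ converges to this action.

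Apply this with $(\alpha,\beta)$ close to $(1,9)$ and close to~$(3,3)$. Multiply one of the two vector fields by a constant close to $1$ so that the helicities become equal. The two limits are close to $1$ and to $3$ respectively.
\end{proof}

The exponents in Theorem~\ref{T:Jones} are exact, so they carry more information than the zeta function.

\begin{coro}\label{C:linking}
In the situation of Theorem~\ref{T:Jones}, let $\gamma$ and $\gamma'$ be distinct periodic orbits other than~$\gamma_0$. Assume that each of $\gamma$, $\gamma'$ and $\gamma+\gamma'$ is the only orbit set with its action. For $n$ large, each of these three orbit sets gives a single term of $(1-t^2)J_1(K_n)$, and the exponents $m_n,m_n',m_n''$ of these terms satisfy
\[ m_n+m_n'-m_n''=2\,\Lk(\gamma,\gamma'). \]
\end{coro}

\begin{proof}
The exponent attached to $\Theta$ is $\Lk(K_n,\Theta)-\slk(\Theta)$. The first term is additive, and $\slk(\gamma+\gamma')=\slk(\gamma)+\slk(\gamma')+2\,\Lk(\gamma,\gamma')$.
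\end{proof}


\end{document}
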